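\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{question}{Question}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\Hor}{\mathrm{Hor}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}

\title{Scaling limit of avalanches and the sharp single-source shape\\ for abelian sandpiles on the comb}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We sharpen the two theorems of Kaiser, Sava-Huss and \"Uberbacher on abelian sandpiles on the comb lattice. For the stationary sandpile in a box of side length $2n+1$, we compute the exact law of the avalanche started at the origin and determine its scaling limit, a random profile built from a planar Poisson process. This gives explicit limit laws for the horizontal spread, the number of waves, the area and the total number of topplings. The avalanche fails to reach the boundary along a tooth with probability asymptotic to $3/\sqrt{2n}$. For the sandpile started from $n$ particles at the origin, we show that every tooth of the cluster is within an additive constant of the limit shape, for every $n$. We also give an explicit set which, on average over $n$, differs from the cluster in only $O(\log^3 n)$ vertices.
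\end{abstract}

\textbf{2020 Mathematics Subject Classification.} 60K35, 60F05, 05C81, 11K38.\\
\textbf{Keywords.} abelian sandpile, comb lattice, avalanches, scaling limit, limit shape, odometer function, discrepancy.

\section{Introduction}

The abelian sandpile goes back to the work of Bak, Tang and Wiesenfeld \cite{BTW87} on self-organized criticality, and its algebraic structure was found by Dhar \cite{D90}. Particles sit on the vertices of a graph. A vertex holding at least as many particles as it has neighbors \emph{topples}, passing one particle to each of them. Two basic problems are to describe the avalanche caused by one extra particle in the stationary state, and to describe the region covered when a large pile on a single vertex relaxes. We refer to \cite{J18} for a survey.

Exact answers are rare. Dhar and Majumdar \cite{DM90} computed avalanche distributions on the Bethe lattice, and their method was carried over to random trees in \cite{RRS12}. On $\Z^2$, even the finiteness of avalanches is a recent result \cite{B26}. This paper concerns the comb $\mathcal C_2$, the spanning tree of $\Z^2$ that consists of the horizontal axis and all vertical lines. Kaiser, Sava-Huss and \"Uberbacher \cite{KSU26} studied both problems on this graph.

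We begin with avalanches. Let $\eta$ be sampled from the stationary measure $\nu_n$ on the wired box $V_n=\{-n,\dots,n\}^2$. Let $u_n(v)$ be the number of times $v$ topples after a particle is added at $o=(0,0)$, and set
\[
\Av=\{v:u_n(v)>0\},\qquad \Hor=\max\big(\{0\}\cup\{|x|:(x,y)\in\Av\}\big),\qquad T_n=\sum_v u_n(v).
\]
Theorem 1.1 of \cite{KSU26} states that $\nu_n$ converges to the point mass at the saturated configuration, and that with probability tending to one the avalanche reaches the boundary along a tooth and $n^{1/2-\delta}\le\Hor\le n^{1/2+\delta}$, for each fixed $\delta>0$.

We determine the scaling limit of the avalanche. Let $(\Lambda_-,\Lambda_+)$ have density
\begin{equation}\label{eq:density}
\tfrac12(a_-+a_+)\,e^{-a_--a_+},\qquad a_-,a_+>0,
\end{equation}
and let $\Pi$ be an independent Poisson process of unit intensity on $\R\times(0,\infty)$. Put $\Xi=\Pi\cup\{(-\Lambda_-,0),(\Lambda_+,0)\}$ and
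\begin{equation}\label{eq:U}
U(x)=\min_{(a,b)\in\Xi}\big(\dist(a,[0,x])+b\big),\qquad x\in\R,
\end{equation}
where $[0,x]$ is the segment between $0$ and $x$. The function $U$ is $1$-Lipschitz, and it is positive exactly on $(-\Lambda_-,\Lambda_+)$. On the discrete side, let
\[
s_n=\sqrt{n/2},\qquad \ell_\pm=\min\{j\ge0:(\pm j,0)\notin\Av\},
\]
and let $U_n$ be the linear interpolation of the values $U_n(j/s_n)=u_n(j,0)/s_n$, $j\in\Z$.

\begin{theorem}[Scaling limit of the avalanche]\label{thm:scaling}
As $n\to\infty$,
\[
\Big(U_n,\ \frac{\ell_-}{s_n},\ \frac{\ell_+}{s_n},\ \frac{|\Av|}{ns_n},\ \frac{2T_n}{n^2}\Big)
\ \longrightarrow\
\Big(U,\ \Lambda_-,\ \Lambda_+,\ \Lambda_-+\Lambda_+,\ \int_\R U(x)\,dx\Big)
\]
in distribution, with the uniform norm in the first coordinate. All moments of $U_n(0)$ and of the last four coordinates converge as well.
\end{theorem}

The limit laws can be computed. Parts (a)--(c) below are the sharp forms of the three parts of \cite[Theorem 1.1]{KSU26}.

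\begin{theorem}[Explicit laws]\label{thm:laws}
For all $t,\lambda\ge0$, the following hold as $n\to\infty$.
\begin{enumerate}[label=(\alph*)]
\setlength\itemsep{0em}
\item (Saturated region and waves) The number of waves $u_n(o)$ equals the graph distance from $o$ to the nearest vertex that is not of maximal height or lies outside the box, and
\[\nu_n\big(u_n(o)>ts_n\big)\to(1+t)\,e^{-2t-t^2}.\]
\item (Vertical spread) The number $\chi$ of teeth along which the avalanche reaches the boundary satisfies
\[\nu_n(\chi=0)\sim\nu_n(\chi=2)\sim\frac{3}{\sqrt{2n}},\qquad \nu_n(\chi\ge3)=o(n^{-1/2}).\]
\item (Horizontal spread) $\nu_n(\Hor\le ts_n)\to(1-e^{-t})\big(1-(1+t)e^{-t}\big)$.
\item (Size) The law of $|\Av|/(ns_n)$ converges to the law with density $\frac12a^2e^{-a}$ on $(0,\infty)$, and
\[\E\exp\Big(-\frac{2\lambda T_n}{n^2}\Big)\to\int_0^\infty ve^{-v}\big(1+(1+\lambda)v\big)^{-\lambda/(1+\lambda)}\,dv.\]
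\end{enumerate}
\end{theorem}

The arguments in \cite{KSU26} use spanning trees and Wilson's algorithm. We instead count recurrent configurations with the weakly and strongly allowed subconfigurations of Dhar and Majumdar \cite{DM90}, which gives the law of the avalanche for every finite $n$. The Poisson process has a simple origin. The avalanche meets of order $\sqrt n$ teeth, and all but one of them typically contain a hole at a uniform height. The lowest holes thus have height of order $\sqrt n$, and they compete with the defects of the backbone in stopping the waves.

We turn to the single-source problem. Let $\cS_n$ be the set of vertices that topple when $n\delta_o$ is stabilized on $\mathcal C_2$, and put
\[
R_n=(9n/4)^{1/3},\qquad H_n(x)=\tfrac13(R_n-|x|)_+^2,\qquad \mathcal B_n=\{(x,y):|x|\le R_n,\ |y|\le H_n(x)\}.
\]
Theorem 1.2 of \cite{KSU26} states that $\mathcal B_{(1-\varepsilon)n}\subseteq\cS_n\subseteq\mathcal B_{(1+\varepsilon)n}$ for large $n$. The comparison functions in its proof locate the ends of the backbone up to a constant, but leave an error of order $R_n-|x|$ on the tooth at $x$. For the divisible sandpile, bounded fluctuations around $\mathcal B_n$ are due to Huss and Sava \cite{HS12}. See also Asselah and Rahmani \cite{AR16}, who bound the fluctuations of internal DLA.

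We prove bounded fluctuations for the abelian sandpile and then determine the rounding. Let $\rho_n>1$ be the solution of $\rho^3-\rho=9n/4$, and define
\[
\cE_n=\Big\{(x,y)\in\mathcal C_2:\ |x|<\rho_n,\ |y|\le\tfrac13(\rho_n-|x|)^2-\tfrac76\Big\}.
\]

\begin{theorem}[Sharp single-source shape]\label{thm:shape}
There are constants $c,C>0$ such that the following hold.
\begin{enumerate}[label=(\alph*)]
\setlength\itemsep{0em}
\item (Bounded fluctuations) For every $n\ge1$,
\[\{(x,y):|y|<H_n(x)-3\}\subseteq\cS_n\subseteq\{(x,y):|x|<R_n+1,\ |y|<H_n(x)+2\}.\]
\item (Average error) For all large $m$,
\[c\log m\le\frac1m\sum_{n\le m}|\cS_n\triangle\cE_n|\le C\log^3m.\]
\item (Worst error) For all large $m$, we have $cm^{1/3}\le\max_{n\le m}|\cS_n\triangle\cE_n|\le Cm^{1/3}$.
\end{enumerate}
\end{theorem}

The cluster has of order $n^{1/3}$ teeth. So for most $n$, the formula gives the exact height of all but polylogarithmically many of them. For each individual $n$, the error is controlled by the equidistribution of the multiples of $2\rho_n$ modulo one (Proposition \ref{prop:exact}). The description of teeth by triangular numbers and the use of quartic comparison functions come from \cite{KSU26}, and related ideas appear in \cite{HS11,HS12}. We add a lower bound on the final backbone heights, which lets us average the rounding errors.

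\textbf{Outline.} Section \ref{sec:prelim} fixes notation and states the results we quote. Section \ref{sec:exact} gives the exact law of the avalanche, and Section \ref{sec:limit} deduces Theorems \ref{thm:scaling} and \ref{thm:laws}. Theorem \ref{thm:shape} is proved in Section \ref{sec:source}, which can be read independently. Section \ref{sec:open} lists two open questions.

\section{Preliminaries}\label{sec:prelim}

\textbf{Comb lattice.} The vertex set of $\mathcal C_2$ is $\Z^2$. Its edges are the vertical edges of $\Z^2$ and the edges of the \emph{backbone} $\Z\times\{0\}$. Each backbone vertex $(x,0)$ carries two \emph{teeth} $\{(x,\pm y):y\ge1\}$. In the wired box $V_n$, every edge leaving $V_n$ is redirected to a sink, so degrees in $V_n$ are those of $\mathcal C_2$.

\textbf{The abelian sandpile.} A configuration assigns a nonnegative integer height $\eta(v)$ to each non-sink vertex. It is \emph{stable} if $\eta(v)<\deg(v)$ everywhere, and $v$ is \emph{maximal} if $\eta(v)=\deg(v)-1$. A toppling of $v$ is \emph{legal} if $\eta(v)\ge\deg(v)$. By the abelian property, all legal sequences that end in a stable configuration topple each vertex the same number of times. This number is the \emph{odometer}. The stabilization of $n\delta_o$ on $\mathcal C_2$ takes finitely many topplings \cite[Section 5]{KSU26}.

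\textbf{Recurrent configurations.} Write $\deg_F(v)$ for the number of neighbors of $v$ in $F$. A finite nonempty set $F$ of non-sink vertices is \emph{forbidden} if $\eta(v)<\deg_F(v)$ for all $v\in F$. The components of a forbidden set are again forbidden. We use the following facts for a finite connected graph with a sink \cite{D90,MD92,J18}.
\begin{itemize}
\setlength\itemsep{0em}
\item A stable configuration is recurrent if and only if it has no forbidden set.
\item The number of recurrent configurations is the determinant of the reduced Laplacian.
\item The stationary measure is uniform on recurrent configurations. It is invariant under adding a particle at a fixed vertex and stabilizing.
\end{itemize}
For $B\subseteq V_n$, let $\Delta_B$ be the Laplacian of $\mathcal C_2$ restricted to the rows and columns in $B$.

\textbf{Discrepancy.} For $\alpha\in\R$ and $t\ge1$, let
\[
\cD_\alpha(t)=\max_{1\le l\le t}\ \sup_{A}\big|\#\{0\le j<l:j\alpha\in A\}-l|A|\big|,
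\]
where $A$ ranges over all arcs of $\R/\Z$, including single points. Then $\cD_\alpha$ is nondecreasing and $1\le\cD_\alpha(t)\le t$. Cutting an orbit into pieces of length at most $t$ shows that
\begin{equation}\label{eq:subadd}
\cD_\alpha(t')/t'\le4\,\cD_\alpha(t)/t\qquad(t'\ge t).
\end{equation}
The Erd\H os--Tur\'an inequality \cite[Chapter 2, Theorem 2.5]{KN74}, with the usual bound on geometric sums, gives for every integer $T\ge1$
\begin{equation}\label{eq:ET}
\cD_\alpha(T)\le C+C\sum_{k=1}^T\frac1k\min\Big(T,\frac1{\|k\alpha\|}\Big).
\end{equation}
Here $\|\cdot\|$ is the distance to the nearest integer. Throughout, $c$ and $C$ are positive absolute constants that may change from line to line.

\section{Exact law of the avalanche}\label{sec:exact}

\subsection{The odometer}

Let $Z$ be the set of vertices that are not maximal for $\eta$ or lie outside $V_n$, and let $d(v)$ be the distance in $\mathcal C_2$ from $v$ to $Z$. The next lemma is the decomposition of an avalanche into waves \cite{IKP94} in the case of a tree; compare \cite{DM90}.

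\begin{lemma}\label{lem:waves}
For every stable $\eta$, the odometer $u_n(v)$ is the minimum of $d$ on the path from $o$ to $v$.
\end{lemma}

\begin{proof}
Call this minimum $u(v)$, and root the comb at $o$. From a parent to a child, $u$ decreases by $0$ or $1$. Topple the sets $W_j=\{u\ge j\}$ for $j=1,2,\dots$ in turn, each in order of increasing distance from $o$. For $j\ge2$, the set $W_j$ and all its neighbors lie in $W_{j-1}$. Hence the configuration before round $j$ equals $\eta+\delta_o$ on $W_j$. Since $\eta$ is maximal on $W_j$, each vertex becomes unstable once its parent has toppled, so all topplings are legal.

It remains to check that the result is stable. Give $o$ a fictitious parent with value $u(o)+1$, which accounts for the added particle. The final height of $v\in V_n$, with parent $p$, is
\[
\eta(v)+u(p)-u(v)-\#\{\text{children $v'$ of $v$ with }u(v')<u(v)\}.
\]
This can exceed $\eta(v)$ only if $u(p)=u(v)+1$, and then $d(v)=u(v)$. If $d(v)=0$, then $v$ was not maximal, so it is still stable. Otherwise $v$ has a neighbor $v'$ with $d(v')=u(v)-1$. This neighbor is not the parent, because $d\ge u$. So it is a child with $u(v')<u(v)$, and again $v$ is stable.
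\end{proof}

In particular, $\Av$ is the cluster of maximal vertices containing $o$. Put $N=n+1$. A recurrent configuration has at most one zero on each tooth, since the segment between two zeros is forbidden. Let $h_{x,\pm}\in\{1,\dots,N\}$ be the distance of this zero from the backbone, with $h_{x,\pm}=N$ if there is none. If $\eta(o)=3$, then Lemma \ref{lem:waves} gives, for $x\in\Z$ and $y\ge0$,
\begin{equation}\label{eq:odometer}
u_n(x,0)=\min_{(a,b)\in\Xi_n}\big(\dist(a,[0,x])+b\big),\qquad
u_n(x,\pm y)=\min\big(u_n(x,0),(h_{x,\pm}-y)_+\big).
\end{equation}
Here $\Xi_n$ consists of $(-\ell_-,0)$, $(\ell_+,0)$ and the points $(x,h_{x,\pm})$ with $-\ell_-<x<\ell_+$, and the second formula is read as $0$ for $x$ outside this range. The number $\chi$ counts the teeth in this range with $h_{x,\pm}=N$.

\subsection{Counting recurrent configurations}

Let $q=1-1/N$, and define $D_{-1}=0$, $D_0=1$ and $D_j=(2+2/N)D_{j-1}-D_{j-2}$. Put
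\[
\alpha_j=D_j-D_{j-1}\quad(j\ge0),\qquad \beta_0=0,\qquad \beta_j=D_{j-1}-q^2D_{j-2}\quad(j\ge1).
\]
Together with \eqref{eq:odometer}, the following proposition determines the law of $u_n$.

\begin{proposition}\label{prop:law}
Let $1\le l_-,l_+\le N$, and put $k=l_-+l_+-1$, $i=N-l_-$ and $j=N-l_+$. For every $\mathbf h\in\{1,\dots,N\}^{2k}$,
\[
\nu_n\big(\ell_\pm=l_\pm,\ (h_{x,\pm})_{-l_-<x<l_+}=\mathbf h\big)
=N^{-2k}\,\frac{\alpha_i\alpha_j-\beta_i\beta_j\one\{\max\mathbf h<N\}}{D_{2n+1}}.
\]
\end{proposition}

\begin{proof}
Let $A=\{(x,0):-l_-<x<l_+\}$. A \emph{branch} $B$ is a component of $V_n\setminus A$, and its root $w$ is its vertex adjacent to $A$. Following \cite{DM90}, call a stable configuration on $B$ \emph{allowed} if it has no forbidden set in $B$. Call it \emph{weak} if, in addition, there is a connected set $F\subseteq B$ containing $w$ with $\eta(w)\le\deg_F(w)$ and $\eta(v)<\deg_F(v)$ for all other $v\in F$. We treat an edge from $A$ to the sink as an empty branch, with one allowed configuration and no weak one.

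There are $\det\Delta_B$ allowed configurations. Those that are not weak correspond, through $\eta\mapsto\eta-\delta_w$, to the recurrent configurations on $B$ after the edge from $w$ to $A$ is deleted. This deletion lowers one diagonal entry of $\Delta_B$ by one. Hence there are $\det\Delta_{B\setminus\{w\}}$ weak configurations.

A tooth has $N$ allowed configurations, of which the $n$ containing a zero are weak. Consider a branch with $j$ backbone vertices. Eliminating its teeth by a Schur complement leaves a tridiagonal matrix with diagonal entries $4-2n/N=2+2/N$. So this branch has $N^{2j}D_j$ allowed and $N^{2j}D_{j-1}$ weak configurations. In the same way, $V_n$ has $N^{2(2n+1)}D_{2n+1}$ recurrent configurations.

A maximal vertex can belong to a forbidden set only if all its neighbors do. Therefore a configuration with maximal root on a backbone branch is allowed exactly when it is allowed on the three sub-branches at the root. It is weak exactly when all three are weak. For $j\ge1$ the respective counts are $N^{2j}D_{j-1}$ and $N^{2j}q^2D_{j-2}$. Subtracting, we find $N^{2j}\alpha_j$ allowed and $N^{2j}\beta_j$ weak configurations whose root is not maximal. These counts are also correct for the empty branch $j=0$.

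For the same reason, if $\eta$ is maximal on $A$, then a forbidden set meeting $A$ contains $A$ and all its neighbors. So $\eta$ is recurrent exactly when it is allowed on every branch and is not weak on all of them. The vector $\mathbf h$ fixes the configuration on the $2k$ teeth of $A$, and these are all weak exactly when $\max\mathbf h<N$. The event thus contains $N^{2i+2j}(\alpha_i\alpha_j-\beta_i\beta_j\one\{\max\mathbf h<N\})$ recurrent configurations. Since $i+j+k=2n+1$, the formula follows.
\end{proof}

\section{Structure of avalanches in large boxes}\label{sec:limit}

\subsection{Horizontal and vertical spread}

We keep the notation of Proposition \ref{prop:law} and write $p(l)=\alpha_i\alpha_j/D_{2n+1}$. For $m\ge1$, the proposition gives
\begin{equation}\label{eq:binom}
\nu_n(\ell_\pm=l_\pm,\ \chi=m)=p(l)\binom{2k}{m}N^{-m}q^{2k-m}.
\end{equation}
Let $\theta>0$ solve $\cosh\theta=1+1/N$, so that $\theta\sim1/s_n$. Then
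\[
D_j=\frac{\sinh((j+1)\theta)}{\sinh\theta},\qquad \alpha_j=\frac{\cosh((j+\frac12)\theta)}{\cosh(\theta/2)}.
\]
Using $i+j+1=2n+2-k$, we obtain
\begin{equation}\label{eq:p}
p(l)\le C\theta e^{-k\theta}\ \text{ for all }l,\qquad
p(l)\sim\tfrac12\theta e^{-k\theta}\ \text{ uniformly for }k\le n/2.
\end{equation}

\begin{lemma}\label{lem:extent}
As $n\to\infty$, we have $\nu_n(\chi=1)\to1$ and $(\ell_-,\ell_+)/s_n\to(\Lambda_-,\Lambda_+)$ in distribution. Moreover, $\nu_n(\ell_\pm=l_\pm)\le Ck\theta^3e^{-k\theta}$ for all $l_\pm\ge1$.
\end{lemma}

\begin{proof}
Suppose that $l_\pm/s_n\to a_\pm>0$. By \eqref{eq:binom} and \eqref{eq:p}, the quantity $s_n^2\,\nu_n(\ell_\pm=l_\pm,\chi=1)$ converges to \eqref{eq:density}. This is a probability density, so the lemmas of Fatou and Scheff\'e give the first two claims.

For the last claim, sum Proposition \ref{prop:law} over $\mathbf h$:
\[
\nu_n(\ell_\pm=l_\pm)=p(l)\Big(1-q^{2k}\frac{\beta_i\beta_j}{\alpha_i\alpha_j}\Big).
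\]
For $1\le j\le n$, the recursion gives $\alpha_j-\beta_j=\frac2N\alpha_{j-1}+N^{-2}D_{j-2}$. This is at most $3\alpha_j/N$, because the $\alpha_j$ increase and $D_{j-2}=\alpha_0+\dots+\alpha_{j-2}$. So the bracket is at most $Ck/N$ when $i,j\ge1$. The same bound holds if $i=0$ or $j=0$, as then $k\ge N$. Now apply \eqref{eq:p}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:laws} (b) and (c)]
The density \eqref{eq:density} is that of an independent pair, listed in uniformly random order, with densities $e^{-a}$ and $ae^{-a}$. Since $\Hor=(\max(\ell_-,\ell_+)-1)_+$, part (c) follows from Lemma \ref{lem:extent}.

For (b), let $Y$ be binomial with parameters $2k$ and $1/N$. Then
\[
\Prob(Y=2)\le\E(Y-1)_+\le\binom{2k}{2}N^{-2},
\]
and all three terms are asymptotic to $a^2/(2s_n^2)$ when $k/s_n\to a>0$. By \eqref{eq:binom}, \eqref{eq:p} and dominated convergence, both $s_n\nu_n(\chi=2)$ and $s_n\E(\chi-1)_+$ converge to
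\[
\frac14\int_0^\infty\!\!\int_0^\infty(a_-+a_+)^2e^{-a_--a_+}\,da_-\,da_+=\frac32.
\]
This proves the claims on $\chi=2$ and $\chi\ge3$.

By Lemma \ref{lem:waves}, a neighbor of the sink topples at most once. So the number of particles lost to the sink is $\chi$ plus the number of vertices $(\pm n,0)$ in $\Av$. By stationarity this number has mean $1$. By Lemma \ref{lem:extent}, the second summand has mean $O(e^{-c\sqrt n})$. Therefore
\[
\nu_n(\chi=0)=\E(\chi-1)_+-\E(\chi-1)=\E(\chi-1)_++O(e^{-c\sqrt n})\sim\frac{3}{2s_n}=\frac3{\sqrt{2n}}.\qedhere
\]
\end{proof}

\subsection{The scaling limit}

\begin{proof}[Proof of Theorem \ref{thm:scaling}]
Condition on $\ell_\pm=l_\pm$, on $\chi=1$, and on which tooth reaches the boundary. By Lemma \ref{lem:extent}, it suffices to prove that if $l_\pm/s_n\to a_\pm>0$, then the conditional law converges to the law of the limit given $\Lambda_\pm=a_\pm$.

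By Proposition \ref{prop:law}, the other $2k-1$ heights $h_{x,\pm}$ are independent and uniform on $\{1,\dots,n\}$. Each backbone vertex has two teeth, and $2s_n^2/n=1$. So the points $(x,h_{x,\pm})/s_n$ converge to a Poisson process of unit intensity on $(-a_-,a_+)\times(0,\infty)$. Points of height above $a_-+a_++1$ do not affect the minimum in \eqref{eq:U}, and neither do points of $\Pi$ outside this strip. Moving the remaining finitely many points by at most $\varepsilon$ changes the minimum by at most $2\varepsilon$, uniformly in $x$. Thus \eqref{eq:odometer} gives $U_n\to U$.

Let $G_x=h_{x,+}+h_{x,-}$. Summing \eqref{eq:odometer} over the teeth and using $u_n(x,0)\le\min(k,h_{x,\pm})$, we get
\[
|\Av|=\sum_{-l_-<x<l_+}G_x+O(k),\qquad T_n=\sum_{-l_-<x<l_+}u_n(x,0)\,G_x+O(k^3).
\]
By Kolmogorov's inequality, the largest absolute partial sum of the $G_x-n$ is $O(n\sqrt k)$ in probability. Hence $|\Av|/(ns_n)\to a_-+a_+$. The function $u_n(\cdot,0)$ is $1$-Lipschitz, so summation by parts gives
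\[
T_n=n\sum_xu_n(x,0)+O(nk^{3/2})=\frac{n^2}{2}\int_\R U_n(x)\,dx+O(n^{7/4})
\]
in probability. This proves the joint convergence.

Finally, each scalar quantity in the theorem is at most $C(1+(\ell_-+\ell_+)/s_n)^2$. By Lemma \ref{lem:extent}, every moment of this variable is bounded in $n$, so the moments converge.
\end{proof}

\subsection{Number of waves and number of topplings}

\begin{proof}[Proof of Theorem \ref{thm:laws} (a) and (d)]
Lemma \ref{lem:waves} gives $u_n(o)=d(o)$. We have $U(0)>t$ exactly when $\Lambda_\pm>t$ and $\Pi$ avoids the triangle $\{|a|+b\le t\}$. These independent events have probabilities $(1+t)e^{-2t}$ and $e^{-t^2}$, which proves (a). The law of $\Lambda_-+\Lambda_+$ is read off from \eqref{eq:density}.

It remains to find the Laplace transform of $\Sigma=\int U$. Let $\E_\kappa$ denote expectation when $\Lambda_\pm$ are instead independent exponential variables of rate $\kappa$. By \eqref{eq:density},
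\begin{equation}\label{eq:tilt}
\E\,e^{-\lambda\Sigma}=-\frac12\frac{d}{d\kappa}\Big(\kappa^{-2}\,\E_\kappa e^{-\lambda\Sigma}\Big)\Big|_{\kappa=1}.
\end{equation}
Under $\E_\kappa$, we may extend $\{-\Lambda_-,\Lambda_+\}$ to a Poisson process of rate $\kappa$ on the axis without changing $U$. Apply the map $(a,b)\mapsto(p,b)=(|a|+b,b)$ separately to the points with $a>0$ and to those with $a<0$. This gives two independent Poisson processes on $\{0\le b\le p\}$, with intensity $dp\,(db+\kappa\delta_0(db))$.

Let $X_\pm(t)$ be the least $p$ among the points of the respective process with $b\le t$. The value $W=U(0)$ is the least $p$ among all points, and it has density $2(\kappa+w)e^{-2\kappa w-w^2}$. For $0\le t<W$, formula \eqref{eq:U} gives $\{U>t\}=(t-X_-(t),X_+(t)-t)$. Hence
\begin{equation}\label{eq:Sigma}
\Sigma=W^2+\int_0^W(X_-(t)-W)\,dt+\int_0^W(X_+(t)-W)\,dt.
\end{equation}

Define $X(t)$ in the same way from a Poisson process with the same intensity on the whole quadrant. Put $\Psi(w)=\E\exp(-\lambda\int_0^wX(t)\,dt)$ and $\mu=1+\lambda$. The first point with $b\le w$ has an exponential $p$-coordinate of rate $\kappa+w$, and an independent height with law $(db+\kappa\delta_0)/(\kappa+w)$ on $[0,w]$. Restarting the process at this point yields
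\[
(\kappa+\mu w)\Psi(w)=\kappa+\int_0^w\Psi(b)\,db,\qquad\text{and hence}\qquad\Psi(w)=(1+\mu w/\kappa)^{-\lambda/\mu}.
\]
Given $W=w$, the two integrals in \eqref{eq:Sigma} are independent. On the side that does not contain the minimizing point, the Laplace transform is $\Psi(w)$. On the other side we average over the height of that point and obtain
\[
\frac{\kappa+\int_0^w\Psi(b)\,db}{\kappa+w}=\frac{\kappa+\mu w}{\kappa+w}\,\Psi(w).
\]
With the substitution $\kappa^2v=2\kappa w+\mu w^2$, we conclude that
\[
\E_\kappa e^{-\lambda\Sigma}=\int_0^\infty2(\kappa+\mu w)\Psi(w)^2e^{-2\kappa w-\mu w^2}\,dw
=\kappa^2\int_0^\infty(1+\mu v)^{-\lambda/\mu}e^{-\kappa^2v}\,dv.
\]
Inserting this into \eqref{eq:tilt} proves (d).
\end{proof}

\section{Single-source shape}\label{sec:source}

Let $v_n$ be the odometer of $n\delta_o$ on $\mathcal C_2$, and let $\sigma$ be the final configuration. By the abelian property, both are symmetric in the two axes. Put $f(x)=v_n(x,0)$, and define $\tau(x)\ge0$ by
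\[
f(x)=\tfrac12\tau(x)(\tau(x)+1).
\]
We write $\nabla^2g(x)=g(x-1)-2g(x)+g(x+1)$. A vertex other than $o$ topples only after one of its neighbors has toppled. So if $\cS_n$ is nonempty, it is connected and meets the backbone in an interval $[-r,r]$.

\subsection{Reduction to the backbone}

\begin{lemma}\label{lem:reduction}
The following hold.
\begin{enumerate}[label=(\roman*)]
\setlength\itemsep{0em}
\item A vertex $(x,y)$ lies in $\cS_n$ if and only if $|y|<\tau(x)$.
\item For all $x$, we have $\nabla^2f(x)+n\one\{x=0\}=2\lfloor\tau(x)\rfloor+\sigma(x,0)$.
\item If $x_1<x_2$ and $\sigma(x_1,0),\sigma(x_2,0)\le2$, then $\tau(x)\in\Z$ for some $x\in[x_1,x_2]$.
\item If $\cS_n\neq\emptyset$, then $|\cS_n|+4r+3\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
No set $F\subseteq\cS_n$ is forbidden for $\sigma$. Indeed, the vertex of $F$ whose last toppling comes first afterwards receives a particle from each of its neighbors in $F$.

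Fix $x$, and let $a_y=v_n(x,y-1)-v_n(x,y)$ for $y\ge1$. Then $a_y-a_{y+1}=\sigma(x,y)\in\{0,1\}$, and $a_y=0$ for large $y$. If $a_y=a_{y+1}>0$, then $(x,y)$ has final height zero, and it has toppled, as have all vertices between it and the backbone. Two such vertices would bound a forbidden segment in $\cS_n$. So the nonzero terms of $(a_y)$ are $k,k-1,\dots,1$, where $k=a_1$, with at most one value $j$ repeated once. Put $j=0$ if there is no repetition. Then $f(x)=\frac12k(k+1)+j$ with $0\le j\le k$. Hence $k=\lfloor\tau(x)\rfloor$, and $j=0$ exactly when $\tau(x)\in\Z$. There are thus $\lceil\tau(x)\rceil$ nonzero terms, which gives (i). Counting particles at $(x,0)$ gives (ii).

Suppose that (iii) fails. Then each tooth over $[x_1,x_2]$ contains a toppled vertex of final height zero. The backbone segment $[x_1,x_2]$, together with its teeth up to and including these zeros, is a forbidden subset of $\cS_n$. This is a contradiction.

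For (iv), consider an edge with an endpoint in $\cS_n$. The last particle sent across it arrives at a vertex that never topples again. So $n$ is at least the number of such edges, which is $(|\cS_n|-1)+(4r+4)$.
\end{proof}

Our comparison functions are built from polynomials $P(z)=\frac1{18}z^4+az^2+\text{const}$. For such $P$, any real $\rho$ and $g(x)=P(\rho-|x|)$, expanding gives
\begin{equation}\label{eq:quartic}
\nabla^2g(x)=\tfrac23(\rho-|x|)^2+\tfrac19+2a-\big(\tfrac49\rho^3+(\tfrac49+4a)\rho\big)\one\{x=0\}.
\end{equation}

\subsection{Inner and outer bounds}

\begin{proposition}\label{prop:bounded}
For all $n\ge1$ and $x\in\Z$, we have $H_n(x)-3\le\tau(x)<H_n(x)+2$. Moreover, $\tau(x)=0$ if $|x|\ge R_n+1$.
\end{proposition}

\begin{proof}
Write $H=H_n(x)$ and $z=R_n-|x|$, and recall that $\frac49R_n^3=n$.

\emph{Inner bound.} Let $g_-=\frac12H(H-3)_+$. For $z\ge0$, this is the positive part of $\frac1{18}z^4-\frac12z^2$. Suppose that $g_--f$ has a positive maximum at $x$. Then $z>3$, and \eqref{eq:quartic} with $a=-\frac12$ gives
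\[
\nabla^2g_-(x)+n\one\{x=0\}\ge2H-\tfrac89.
\]
On the other hand, $\tau(\tau+1)<H(H-3)<(H-2)(H-1)$ at $x$, so $\tau(x)<H-2$. By Lemma \ref{lem:reduction} (ii),
\[
\nabla^2f(x)+n\one\{x=0\}\le2\tau(x)+3<2H-1.
\]
Thus $\nabla^2(g_--f)(x)>0$, which is impossible at a maximum. Hence $f\ge g_-$. If $H\ge3$, this gives $\tau(\tau+1)\ge(H-3)(H-2)$. So $\tau\ge H-3$ in all cases.

\emph{Outer bound.} Let $g_+=\frac12(H+1)(H+4)=Q(z_+)$, where $Q(z)=\frac1{18}z^4+\frac56z^2+2$. We claim that
\[
\nabla^2g_+(x)+n\one\{x=0\}\le2H+\tfrac{16}9\qquad\text{for all }x.
\]
For $z\ge0$, this follows from \eqref{eq:quartic} and the inequality $Q(t_+)\le Q(t)$. For $z<0$, the left side is at most $Q(1)-Q(0)=\frac89$.

Suppose that $f-g_+$ has a positive maximum at $x$, and let $k=\lfloor\tau(x)\rfloor$. Lemma \ref{lem:reduction} (ii) gives $2k\le2H+\frac{16}9$, so $k<H+1$. Since $f(x)$ is an integer smaller than $\frac12(k+1)(k+2)$, we get
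\[
2f(x)\le k(k+3)<(H+1)(H+4)=2g_+(x),
\]
a contradiction. Hence $f\le g_+<\frac12(H+2)(H+3)$, so $\tau<H+2$.

Finally, if $r\ge1$, then Lemma \ref{lem:reduction} (ii) at $x=r$ gives $f(r-1)\ge2f(r)+2\ge4$. But $f\le g_+=2$ for $|x|\ge R_n$. So $r<R_n+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shape} (a)]
Combine Proposition \ref{prop:bounded} with Lemma \ref{lem:reduction} (i).
\end{proof}

\subsection{Exact tooth heights}

From now on we write $\rho=\rho_n$, $\cD=\cD_{2\rho}$, $z=\rho-|x|$ and
\[
\tau_0(x)=\tfrac13z^2-\tfrac76,\qquad\delta(x)=\tau(x)-\tau_0(x).
\]
From $\rho^3-R_n^3=\rho$ we get $0<\rho-R_n\le1/\rho$. So Proposition \ref{prop:bounded} gives $|\delta(x)|\le C$ for $|x|<\rho$. We shall prove the following much stronger bound.

\begin{proposition}\label{prop:exact}
For all $n\ge1$ and all $x$ with $z\ge2$, we have $|\delta(x)|\le C\,\cD(z)/z$.
\end{proposition}

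Let $f_0=\frac12\tau_0(\tau_0+1)=\frac1{18}z^4-\frac29z^2+\frac7{72}$. By \eqref{eq:quartic} and the definition of $\rho$,
\begin{equation}\label{eq:f0}
\nabla^2f_0(x)+n\one\{x=0\}=2\tau_0(x)+2.
\end{equation}
Put $e=f-f_0$ and $\psi(s)=1-2\{s\}$, where $\{s\}$ is the fractional part. Subtracting \eqref{eq:f0} from Lemma \ref{lem:reduction} (ii) gives
\begin{equation}\label{eq:e}
\nabla^2e=2\delta+b,\qquad\text{where}\quad b(x)=\psi(\tau(x))-\big(3-\sigma(x,0)\big).
\end{equation}
Also $e=\frac12\delta\,(\tau+\tau_0+1)$, and so
\begin{equation}\label{eq:delta}
\delta=\frac{3e}{z^2-1}+O(z^{-2})\qquad(z\ge2).
\end{equation}
The next lemma shows that the bounded term $b$ averages out wherever $\delta$ is nearly constant.

\begin{lemma}\label{lem:average}
Let $I\subseteq[0,\rho)$ be an interval of integers on which $\delta$ varies by at most $\omega$. Then
\[
\Big|\sum_{x\in I}b(x)\Big|\le C\big(\cD(|I|)+\omega|I|\big).
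\]
\end{lemma}

\begin{proof}
For $x\ge0$ we have $\tau_0(x+3)-\tau_0(x)\equiv-2\rho\pmod1$. Splitting $I$ into residue classes modulo $3$, we get for every arc $A$
\begin{equation}\label{eq:equi}
\big|\#\{x\in I:\tau_0(x)\in A\}-|I||A|\big|\le3\cD(|I|).
\end{equation}
Fix $x_0\in I$ and let $\tilde\tau=\tau_0+\delta(x_0)$, so that $|\tau-\tilde\tau|\le\omega$ on $I$. Since $\{s\}=\int_0^1\one\{\{s\}>a\}\,da$, the bound \eqref{eq:equi} gives $|\sum_I\psi(\tilde\tau)|\le6\cD(|I|)$. It also shows that $I'=\{x\in I:\|\tilde\tau(x)\|\le\omega\}$ has at most $2\omega|I|+3\cD(|I|)$ elements.

On $I\setminus I'$ we have $|\psi(\tau)-\psi(\tilde\tau)|\le2\omega$, so $\sum_I\psi(\tau)$ obeys the stated bound. On $I\setminus I'$ we also have $\tau\notin\Z$. Pairing consecutive sites with $\sigma(x,0)\le2$ and applying Lemma \ref{lem:reduction} (iii), we see that $I$ contains at most $2|I'|+1$ such sites. Each contributes at most $3$ to $\sum_I(3-\sigma(x,0))$.
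\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exact}]
We may assume $\rho\ge4$ and $x\ge0$. Let $X$ be the largest integer with $\rho-X\ge2$, and set
\[
M=1+\max_{0\le x\le X}\frac{|e(x)|}{z\,\cD(z)}.
\]
By \eqref{eq:delta}, we have $|\delta|\le CM\cD(z)/z$ on $[0,X]$. So it suffices to show that $M\le C$. For $t\ge2$, a \emph{$t$-block} is an interval of integers in $[0,X]$ on which $t\le z\le2t$. By \eqref{eq:subadd}, $\cD(z)$ is comparable to $\cD(t)$ on a $t$-block.

\emph{Step 1: $\delta$ varies slowly.} Apply Lemma \ref{lem:average} with $\omega=CM\cD(t)/t$. Together with \eqref{eq:e}, it gives $|\sum_I\nabla^2e|\le CM\cD(t)$ for every $t$-block $I$. So the increments of $e$ within a $t$-block differ from one another by at most $CM\cD(t)$. If $t\le\rho/2$, the largest $t$-block contains at least $t/3$ increments, and $|e|\le CMt\cD(t)$ on it. Their mean is therefore at most $CM\cD(t)$ in absolute value. Every pair $x,x+1\in[0,X]$ lies in such a block, with $t=\max(2,z/2)$. Hence $|e(x+1)-e(x)|\le CM\cD(z)$, and \eqref{eq:delta} gives
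\[
|\delta(x+1)-\delta(x)|\le CM\cD(z)/z^2\qquad(0\le x<X).
\]

\emph{Step 2: a better bound on block sums.} Cut a $t$-block $I$ into at most $k=\lceil\sqrt M\,\rceil$ intervals of diameter at most $2t/k$. By Step 1, $\delta$ varies by at most $CM\cD(t)/(kt)$ on each of them. Lemma \ref{lem:average} now gives $|\sum_Ib|\le C(k+M/k)\cD(t)$. Define
\[
\gamma=\nabla^2e-\frac{6e}{z^2-1}.
\]
By \eqref{eq:e} and \eqref{eq:delta}, we have $\gamma=b+O(z^{-2})$. Therefore
\begin{equation}\label{eq:gamma}
\Big|\sum_{x\in I}\gamma(x)\Big|\le C\sqrt M\,\cD(t)\qquad\text{for every $t$-block }I.
\end{equation}

\emph{Step 3: solving the linear equation.} The function $w(x)=z^3-z$ satisfies $\nabla^2w=6w/(z^2-1)$ on $[1,X]$. So the Wronskian $K(x)=w(x)e(x+1)-w(x+1)e(x)$ satisfies
\[
K(x)-K(x-1)=w(x)\gamma(x)\quad(1\le x\le X),\qquad|K(X)|\le C.
\]
Sum this identity over $(x,X]$, split into $2^j$-blocks. On each block $w$ is monotone and at most $(2^{j+1})^3$, so summation by parts and \eqref{eq:gamma} give
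\[
|K(x)|\le C\sqrt M\,z^3\cD(z)\qquad(0\le x\le X).
\]
At the origin, symmetry and \eqref{eq:e} give $|e(1)-e(0)|=\frac12|\nabla^2e(0)|\le C$. Since
\[
K(0)=w(0)\big(e(1)-e(0)\big)+3(\rho^2-\rho)\,e(0),
\]
we get $|e(0)|\le C\sqrt M\rho\,\cD(\rho)$. The increment of $e/w$ from $x'$ to $x'+1$ equals $K(x')/(w(x')w(x'+1))$. Writing $z'=\rho-x'$ and using \eqref{eq:subadd}, we obtain for $0\le x\le X$
\[
\frac{|e(x)|}{w(x)}\le C\sqrt M\Big(\frac{\cD(\rho)}{\rho^2}+\sum_{0\le x'<x}\frac{\cD(z')}{z'^3}\Big)\le C\sqrt M\,\frac{\cD(z)}{z^2}.
\]
Thus $M\le1+C\sqrt M$, and so $M\le C$.
\end{proof}

\subsection{Size of the error}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:shape} (b) and (c)]
By Proposition \ref{prop:bounded}, each column $\{x\}\times\Z$ contains $O(1)$ vertices of $\cS_n\triangle\cE_n$, and the columns with $z<2$ contain $O(1)$ in total. A column with $z\ge2$ contributes only if an integer lies in the closed interval between $\tau(x)$ and $\tau_0(x)$. On a $t$-block, Proposition \ref{prop:exact} then forces $\|\tau_0(x)\|\le C\cD(t)/t$. By \eqref{eq:equi}, this happens for at most $C\cD(t)$ values of $x$. Hence
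\begin{equation}\label{eq:symdiff}
|\cS_n\triangle\cE_n|\le C\sum_{j\ge0:\ 2^j\le\rho_n}\cD_{2\rho_n}(2^j).
\end{equation}
Since $\cD(t)\le t$, the upper bound in (c) follows.

For (b), let $n$ range over $[m,2m)$ and put $T=\lceil\rho_{2m}\rceil$, which is of order $m^{1/3}$. The gaps $\rho_{n+1}-\rho_n$ are of order $T^{-2}$. So for $1\le k\le T$, the numbers $2k\rho_n$ lie in $[0,2kT]$ and are spaced at least $ck/T^2$ apart. For $s\ge1/T$, the number of $n$ with $\|2k\rho_n\|\le s$ is therefore at most
\[
CkT\,(1+sT^2/k)\le Csm.
\]
Summing over dyadic $s$, we see that the average of $\min(T,1/\|2k\rho_n\|)$ is $O(\log T)$. By \eqref{eq:ET}, the average of $\cD_{2\rho_n}(T)$ is $O(\log^2T)$. By \eqref{eq:symdiff}, the average of $|\cS_n\triangle\cE_n|$ over $[m,2m)$ is $O(\log^3T)$. Summing over dyadic ranges of $n$ completes the proof.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:shape} (b) and (c)]
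Let $B_n=\sum_{|x|<\rho}\psi(\tau_0(x))$. Summing \eqref{eq:f0} gives $\sum_{|x|<\rho}(2\tau_0+2)=n+O(1)$. Since $2\lfloor\tau_0\rfloor+1=(2\tau_0+2)+\psi(\tau_0)-2$, we obtain
\[
|\cE_n|=n-4\rho+B_n+O(1).
\]
Proposition \ref{prop:bounded} gives $r\ge\rho-C$, so $|\cS_n|\le n-4\rho+C$ by Lemma \ref{lem:reduction} (iv). Therefore
\begin{equation}\label{eq:lower}
|\cS_n\triangle\cE_n|\ge B_n-C.
\end{equation}

Suppose that $\rho=J+t$, where $J$ is a large integer and $0<t<1$. Write $z=3i+a+t$ with $a\in\{0,1,2\}$. Modulo one, $\tau_0$ equals $\frac13(a+t)^2-\frac76+2ti$. The part not depending on $i$ is $\frac56+O(t)$ for $a=0$, and $\frac16+O(t)$ for $a=1,2$. We compare the three sums over $i$ with integrals. The error is bounded by the total variation of $\psi$ on an interval of length $O(tJ)$, so
\[
B_n=\frac1t\,\Phi\Big(\frac{2tJ}3\Big)+O(1+tJ),\qquad
\Phi(s)=\int_0^s\big(\psi(\tfrac56+u)+2\psi(\tfrac16+u)\big)\,du.
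\]
The function $\Phi$ has period one, and it equals $\frac23s-3s^2$ on $[0,\frac16]$. In particular, $\Phi\ge\frac1{36}$ on $[\frac1{12},\frac16]$.

Let $p$ be an integer with $0\le p\le c\sqrt J$. If $\frac23tJ\in[p+\frac1{12},p+\frac16]$, then \eqref{eq:lower} gives
\[
|\cS_n\triangle\cE_n|\ge\frac{J}{54(p+1)}-C(p+1)\ge\frac{cJ}{p+1}.
\]
This condition defines an interval of $\rho$ of length $1/(8J)$, which contains $\rho_n$ for at least $cJ$ values of $n$. Taking $p=0$ and $J=\lfloor\rho_m\rfloor-1$ proves the lower bound in (c). Summing over $p$ shows that the $n$ with $\lfloor\rho_n\rfloor=J$ contribute at least $cJ^2\log J$. Summing over all large $J\le\rho_m-1$ gives at least $cm\log m$, which is the lower bound in (b).
\end{proof}

\section{Concluding remarks and open questions}\label{sec:open}

\textbf{The average error.} The lower bound in Theorem \ref{thm:shape} (b) uses only values of $\rho_n$ close to integers, while the upper bound charges the full discrepancy at every scale. We have not closed the gap between the two.

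\begin{question}
What is the order of $m^{-1}\sum_{n\le m}|\cS_n\triangle\cE_n|$? Is it $\log^2m$?
\end{question}

\textbf{Resonant masses.} Proposition \ref{prop:exact} determines the odometer to second order whenever the multiples of $2\rho_n$ equidistribute. The proof of Theorem \ref{thm:shape} (c) shows that $\cE_n$ can be wrong on a positive fraction of the teeth when they do not. For such $n$ we know the tooth heights only up to a bounded error.

\begin{question}
Suppose that $\rho_n-\lfloor\rho_n\rfloor=\xi+\zeta/\rho_n+o(1/\rho_n)$ along a subsequence, with $\xi$ rational and $\zeta$ real. Does $\delta(\lfloor s\rho_n\rfloor)$ converge for $s\in(0,1)$, and how does the limit depend on $\xi$ and $\zeta$?
\end{question}

\end{document}
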